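# Zero-freeness and correlation decay for 2-spin systems by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao and Sun proved that if the tree recursion of a 2-spin system contracts at a real parameter, then zero-freeness, strong spatial mixing and an FPTAS hold in a complex neighbourhood of that parameter. They applied this to four explicit regions, including the antiferromagnetic uniqueness region. We give a short proof of both statements. One chain-rule inequality, used twice, replaces the analytic continuation of the potential function. One convex function replaces the calculus analysis of the uniqueness region.

## 1. Introduction

### 1.1 The theorem

Fix $\Delta\ge1$. All graphs have maximum degree at most $\Delta$. For $\zeta=(\beta,\gamma,\lambda)\in\mathbb C^3$ with $\gamma\ne0$, the partition function of $G=(V,E)$ is
$$Z_G(\zeta)=\sum_{\omega:V\to\{+,-\}}\beta^{e_+(\omega)}\gamma^{e_-(\omega)}\lambda^{n_+(\omega)},$$
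where $e_+$, $e_-$ and $n_+$ count the $(+,+)$ edges, the $(-,-)$ edges and the $+$ vertices.

A *pinning* $\sigma$ fixes the spins on a set $\Lambda\subseteq V$. It is *feasible* if its own weight on $G[\Lambda]$ is nonzero. Let $Z_G^\sigma$ be the sum restricted to extensions of $\sigma$. For $v\notin\Lambda$ put $p_v^\sigma=Z_G^{\sigma,\,v=+}/Z_G^\sigma$.

For a *type* $s=(a,b,k)\in\mathbb Z_{\ge0}^3$ of size $|s|=a+b+k$, define
$$F_s(\zeta;x_1,\dots,x_k)=\lambda\beta^a\gamma^{-b}\prod_{i=1}^k h(x_i),\qquad h(x)=\frac{\beta x+1}{x+\gamma}.$$
We write $\partial_i=\partial/\partial x_i$, and omit $\zeta$ when it is fixed.

**Real contraction** [SS]. A point $\zeta\in\mathbb R^3$ satisfies real contraction if there are a compact interval $J\ni\lambda$ avoiding $-1$ and $-\gamma$, a real analytic *potential* $\varphi$ on $J$ with nowhere vanishing derivative, and $\eta>0$, such that:

- for $|s|<\Delta$, we have $F_s(J^k)\subseteq J$ and $\|\nabla(\varphi\circ F_s\circ\varphi^{-1})\|_1\le1-\eta$ on $\varphi(J)^k$, where $\varphi^{-1}$ acts coordinatewise;
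- for $|s|=\Delta$, we have $-1\notin F_s(J^k)$.

As in [SS], when $\beta=0$ these conditions are imposed only on types with $a=0$.

**The four regions** [SS]. Let $\Delta\ge3$, $\beta\ge0$, $\gamma>0$ and $\lambda\ge0$. Let $c_-$ and $c_+$ be the minimum and maximum of $\{1,\beta,1/\gamma\}$, and put
$$\kappa=(\Delta-2)\beta\gamma-\Delta,\qquad g(x)=\frac{|1-\beta\gamma|\,x}{(\beta x+1)(x+\gamma)}.$$
The regions are defined by the following conditions.

- $\mathcal S_1$: $\frac{\Delta-2}{\Delta}<\sqrt{\beta\gamma}<\frac{\Delta}{\Delta-2}$.
- $\mathcal S_2$ (up-to-$\Delta$ uniqueness): $\beta\gamma<1$, and either $\lambda=0$ or $d\,g(\hat x_d)<1$ for all integers $1\le d<\Delta$. Here $\hat x_d$ is the positive solution of $x=\lambda h(x)^d$.
- $\mathcal S_3$: $\kappa>0$ and $\kappa\lambda c_+^{\Delta-1}<\gamma$.
- $\mathcal S_4$: $\kappa>0$ and $\beta\lambda c_-^{\Delta-1}>\kappa$.

**Theorem** (Shao and Sun [SS, Theorems 1.1 and 1.3]). *Suppose that $\zeta_0$ satisfies real contraction, or that $\zeta_0\in\mathcal S_1\cup\dots\cup\mathcal S_4$. Then there are $\delta,C>0$ and $\theta\in(0,1)$, depending only on $\zeta_0$ and $\Delta$, such that the following hold for every $\zeta\in\mathbb C^3$ with $\|\zeta-\zeta_0\|_\infty<\delta$.*

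**(a)** *$Z_G^\sigma(\zeta)\ne0$ for every $G$ and every feasible pinning $\sigma$.*

**(b)** *If $\sigma,\tau$ are feasible pinnings that leave $v$ free, then $|p_v^\sigma-p_v^\tau|\le C\theta^{\ell}$. Here $\ell$ is the distance from $v$ to the nearest vertex where they differ. A vertex pinned by only one of them counts as a difference.*

**(c)** *Weitz's algorithm is an FPTAS: it computes $Z_G(\zeta)$ with relative error $\varepsilon$ in $\mathrm{poly}(|V|,1/\varepsilon)$ arithmetic operations. If $\zeta_0\in\mathcal S_1\cup\dots\cup\mathcal S_4$, so does Barvinok's algorithm.*

### 1.2 Previous proofs

Peters and Regts [PeR] proved zero-freeness for the hard-core model by finding an invariant complex neighbourhood of a real interval, after a holomorphic change of coordinates. Liu, Sinclair and Srivastava [LSS] gave simpler proofs for the hard-core and Ising models.

Shao and Sun [SS] treated all 2-spin systems and all analytic potentials. Theirs is the simplest earlier proof of the full theorem that I know. It continues $\varphi$ and $\varphi^{-1}$ analytically, shows that the continuations remain inverse to each other, and establishes a "complex contraction" property on a convex domain in the new coordinate. Its real estimates for $\mathcal S_1$ come from Zhang, Liang and Bai [ZLB], and those for $\mathcal S_2$ from Li, Lu and Yin [LLY]. The case $\mathcal S_2$ is the longest part. It symmetrizes the recursion, characterizes the maximizer of the resulting function by an implicit equation, and compares that maximizer with $\hat x_d$ through an auxiliary function and a case analysis.

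Later work gives other routes to parts of the theorem or to related statements. Li and Xie [LX] construct explicit invariant regions for complex $\lambda$, which cover part of $\mathcal S_2$ and improve the ferromagnetic range. Regts [R] and Shao and Ye [SY] derive spatial mixing from suitable zero-free regions. Peters, Regts and Reppekus [PRR] derive zero-freeness for the hard-core model from very strong spatial mixing. Shao and Shi [ShSh] derive it for Potts and Holant models from coupling independence. These last two approaches start from a probability measure, whereas the theorem above also allows negative base parameters.

### 1.3 What is new

The theorem is Shao and Sun's. The contribution here is its proof, which has two simplifications.

1. **No change of coordinates (§2).** We keep only the weight $\rho=1/|\varphi'|$ and use it to measure the speed of paths in $\mathbb C$. Any positive continuous extension of $\rho$ works. Moving the parameters gives (a), and moving the boundary values gives (b) and Weitz's algorithm. No analytic continuation, inverse function theorem or convex domain is needed, and a $C^1$ potential suffices.
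2. **A few lines for the uniqueness region (Lemma 2).** The weight is that of [LLY]. Its contraction follows because one explicit convex function has a critical point at the fixed point of the recursion.

We also treat two points that the arXiv version of [SS] passes over. First, the types discarded when $\beta_0=0$ reappear once $\beta$ is perturbed. Second, $\mathcal S_2$ need not contain the segment from $\lambda$ to $0$, so for Barvinok's algorithm we interpolate in $\beta$ instead.

The use of a weight on the real line is the standard potential method, the idea of an invariant complex neighbourhood is from [PeR], and the recursion is Weitz's [W]. The only result quoted without proof is Barvinok's interpolation lemma. It is used only for the second algorithm, in §4.

## 2. From a weight to the theorem

A *weight* for $\zeta\in\mathbb R^3$ is a continuous function $\rho:K\to(0,\infty)$, on a nonempty compact set $K\subset\mathbb R\setminus\{-\gamma\}$, such that:

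- **(W1)** for $|s|\le\Delta$, we have $-1\notin F_s(K^k)$;
- **(W2)** for $|s|<\Delta$, the set $F_s(K^k)$ lies in an interval $I_s\subseteq K$, possibly a single point;
- **(W3)** for $|s|<\Delta$ and $x\in K^k$, we have $\sum_i|\partial_iF_s(x)|\,\rho(x_i)<\rho(F_s(x))$.

**Proposition 1.** *If $\zeta_0$ has a weight, then (a) and (b) hold near $\zeta_0$, and Weitz's algorithm is an FPTAS there.*

The rest of this section is the proof.

### 2.1 The chain-rule inequality

Scale $\rho$ so that $\rho\le1$, and extend it to a continuous function $\mathbb C\to[\min_K\rho,1]$. For example, extend it linearly across the gaps of $K$ and constantly beyond its ends, and set $\rho(z)=\rho(\operatorname{Re}z)$.

Conditions (W1) and (W3), and the nonvanishing of the denominators, are finitely many open conditions on compact sets. Hence there are $r>0$, $\theta\in(0,1)$ and $M\ge1/\min_K\rho$ with the following property. Whenever $\|\zeta-\zeta_0\|_\infty\le r$ and all $z_i$ lie in $U=\{z\in\mathbb C:\operatorname{dist}(z,K)\le r\}$, the denominators are nonzero and
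$$\sum_i|\partial_iF_s(\zeta;z)|\,\rho(z_i)\le\theta\,\rho(F_s(\zeta;z))\qquad(|s|<\Delta),\tag{1}$$
$$|1+F_s(\zeta;z)|\ge1/M,\qquad\|\nabla F_s(\zeta;z)\|_1\le M\qquad(|s|\le\Delta).\tag{2}$$
The gradient in (2) is taken in all $k+3$ variables.

A *path* is a continuous, piecewise $C^1$ map on $[0,1]$. The *speed* of a path $z$ in $\mathbb C$ is
$$\operatorname{sp}(z)=\sup_t\frac{|z'(t)|}{\rho(z(t))}.$$
Since $\rho\le1$, the speed bounds $|z'|$. Let $z_1,\dots,z_k$ be paths in $U$, let $\zeta(t)$ be a path within distance $r$ of $\zeta_0$, and let $|s|<\Delta$. The chain rule, (1) and (2) give
$$\boxed{\ \operatorname{sp}\big(t\mapsto F_s(\zeta(t);z_1(t),\dots,z_k(t))\big)\le\theta\max_i\operatorname{sp}(z_i)+M^2\sup_t\|\zeta'(t)\|_\infty\ }\tag{3}$$
where an empty maximum is $0$.

### 2.2 Moving the parameters

Put $\delta=(1-\theta)r/M^2\le r$, and fix $\zeta$ with $\|\zeta-\zeta_0\|_\infty<\delta$. For the rest of §2, $F_s$ means $F_s(\zeta;\cdot)$.

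Call a path *slow* if it starts in $K$ and has speed at most $r$. Let $Q$ be the set of endpoints of slow paths, so that $K\subseteq Q\subseteq U$. A slow path stays in $Q$, because each initial piece, stretched to $[0,1]$, is slow.

Let $|s|<\Delta$ and $q\in Q^k$. Apply (3) to slow paths ending at $q_1,\dots,q_k$ and to the segment from $\zeta_0$ to $\zeta$. Since $\theta r+M^2\delta=r$, the result is a slow path from a point of $I_s$ to $F_s(q)$. Therefore
$$F_s(Q^k)\subseteq Q\qquad(|s|<\Delta).\tag{4}$$

Given two points of $F_s(Q^k)$, go back along the slow path of the first, cross $I_s$, and go out along the slow path of the second. With $D=3\max\{r,M\operatorname{diam}K\}$, this shows for $|s|<\Delta$ that
$$\text{any two points of }F_s(Q^k)\text{ are joined in }Q\text{ by a path of speed at most }D.\tag{5}$$

### 2.3 Zero-freeness

An *instance* $H$ is a graph whose vertices may carry *stubs* labelled $+$ or $-$. A stub acts as an edge to a neighbour of that fixed spin, and it counts towards the degree bound $\Delta$. A vertex has type $(a,b,k)$ if it has $a$ plus stubs, $b$ minus stubs and $k$ neighbours.

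Deleting the pinned vertices of $G$, and leaving stubs at their free neighbours, gives an instance $H$. Then $Z_G^\sigma$ is $Z_H$ times the weight of $\sigma$, so it suffices to prove $Z_H\ne0$. Split $Z_H=Z^+_{H,v}+Z^-_{H,v}$ according to the spin of $v$, and put $R_{H,v}=Z^+_{H,v}/Z^-_{H,v}$.

We prove the following by induction on the number of vertices:

> $Z_H\ne0$, and every vertex $v$ of type $s$ satisfies $Z^-_{H,v}\ne0$ and $R_{H,v}\in F_s(Q^k)$.

The empty instance has $Z_H=1$. Otherwise let $v$ have type $s=(a,b,k)$ and neighbours $v_1,\dots,v_k$, listed according to a fixed order of the vertices. We use Weitz's telescoping.

For $0\le i\le k$, form $H_i$ by deleting $v$ and turning each edge $vv_j$ into a stub at $v_j$, labelled $+$ if $j\le i$ and $-$ otherwise. For $i\ge1$, form $H^i$ from $H_i$ by removing the new stub at $v_i$. The degree of $v_i$ in $H^i$ is less than $\Delta$, so $R_i:=R_{H^i,v_i}$ lies in $Q$ by induction and (4). Restoring the stub with either label gives
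$$Z_{H_i}=(\beta R_i+1)\,Z^-_{H^i,v_i},\qquad Z_{H_{i-1}}=(R_i+\gamma)\,Z^-_{H^i,v_i}.$$
Thus $Z_{H_i}=h(R_i)Z_{H_{i-1}}$. Also $Z^+_{H,v}=\lambda\beta^aZ_{H_k}$, and $Z^-_{H,v}=\gamma^bZ_{H_0}$ is nonzero by induction. Hence
$$R_{H,v}=F_s(R_1,\dots,R_k),\qquad Z_H=\gamma^b(1+R_{H,v})\,Z_{H_0}.\tag{6}$$
By (2), $|1+R_{H,v}|\ge1/M$, so $Z_H\ne0$. This completes the induction and proves (a).

### 2.4 Moving the boundary values

Truncate the recursion (6) at depth $L$ by setting
$$R^{(0)}_{H,v}=\lambda,\qquad R^{(L)}_{H,v}=F_s\big(R^{(L-1)}_{H^1,v_1},\dots,R^{(L-1)}_{H^k,v_k}\big).$$
By (4), $\lambda=F_{(0,0,0)}$ lies in $Q$, and so $R^{(L)}_{H,v}\in F_s(Q^k)$ for all $L\ge1$.

If $\deg v<\Delta$ and $L\ge1$, then $R^{(L)}_{H,v}$ and $R_{H,v}$ are joined in $Q$ by a path of speed at most $D\theta^{L-1}$. For $L=1$ this is (5). For $L>1$, apply $F_s$ to the paths given by induction, and use (4) and (3) with $\zeta(t)$ constant.

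For a vertex of any degree, one more application of $F_s$, now using (2), gives
$$\big|R^{(L)}_{H,v}-R_{H,v}\big|\le MD\,\theta^{L-2}\qquad(L\ge2).\tag{7}$$

*Proof of (b).* Let $R^\sigma$ and $R^\tau$ be the ratios at $v$ under the two pinnings. Since $p=1-1/(1+R)$, (2) gives
$$|p_v^\sigma-p_v^\tau|\le\min\{2M,\ M^2|R^\sigma-R^\tau|\}.$$
The first bound handles $\ell\le2$. The truncation at depth $\ell-1$ sees the pinning only within distance $\ell-1$ of $v$, so it is the same for $\sigma$ and $\tau$. For $\ell\ge3$, (7) therefore gives $|R^\sigma-R^\tau|\le2MD\theta^{\ell-3}$.

*Weitz's algorithm.* Iterating (6) writes $Z_G$ as $\gamma^{|E|}$ times a product of $n=|V|$ factors $1+R$, each of modulus at least $1/M$. Let $0<\varepsilon<1$. By (7), truncation at depth $L=O(1+\log(n/\varepsilon))$ gives each factor with relative error at most $\varepsilon/(2n)$, and hence the product with relative error at most $\varepsilon$. The result is an arithmetic formula in $\beta,\gamma,\lambda$ of size $n\,2^{O(L)}=\mathrm{poly}(n,1/\varepsilon)$. ∎

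## 3. Finding the weights

### 3.1 Real contraction

Take $K=J$ and $\rho=1/|\varphi'|$. The gradient condition in real contraction says exactly that
$$\sum_i|\partial_iF_s(x)|\,\rho(x_i)\le(1-\eta)\,\rho(F_s(x)).$$
So (W1)–(W3) hold for every type on which real contraction is imposed.

This leaves the types with $a>0$ when $\beta=0$. For them $F_s\equiv0$, so they only require $0\in K$. If $0\notin J$, add $0$ to $K$ as an isolated point. An input $x_i=0$ contributes the factor $h(0)=1/\gamma$, just as a minus stub does. Hence (W1) and (W2) persist for $a=0$, with $I_s=J$. In (W3), the nonzero inputs contribute at most $(1-\eta)\rho(F_s(x))$. The zero inputs contribute less than $\eta\min_J\rho$ if $\rho(0)>0$ is chosen small enough.

### 3.2 The regions $\mathcal S_1$, $\mathcal S_3$ and $\mathcal S_4$

We begin with remarks that apply to all four regions. If $\lambda=0$, every $F_s$ vanishes, and we take $K=\{0\}$ and $\rho=1$. So let $\lambda>0$ and put
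$$K=[\lambda c_-^{\Delta-1},\ \lambda c_+^{\Delta-1}].$$
For $x\ge0$, the value $h(x)$ lies between $\beta$ and $1/\gamma$. Hence (W1) and (W2) hold, and only (W3) remains.

For $\mathcal S_1$, $\mathcal S_3$ and $\mathcal S_4$ we have $\beta>0$, and we take $\rho(x)=x$, as in [ZLB, SS]. Since $x_i|\partial_iF_s|=g(x_i)F_s$, it suffices to show that
$$g(x)=\frac{|1-\beta\gamma|}{1+\beta\gamma+\beta x+\gamma/x}<\frac1{\Delta-1}\qquad(x\in K).\tag{8}$$

In $\mathcal S_1$, the bound $\beta x+\gamma/x\ge2\sqrt{\beta\gamma}$ gives $g\le|1-\sqrt{\beta\gamma}|/(1+\sqrt{\beta\gamma})<1/(\Delta-1)$.

In $\mathcal S_3$ and $\mathcal S_4$, (8) rearranges to $\beta x+\gamma/x>\kappa$. On $K$ we have $\gamma/x>\kappa$ in $\mathcal S_3$, and $\beta x>\kappa$ in $\mathcal S_4$.

### 3.3 The uniqueness region $\mathcal S_2$

For $x,y>0$ put
$$A(y)=1+\beta\gamma-\gamma y-\frac\beta y=\frac{(1-\gamma y)(y-\beta)}{y},$$
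$$B(x)=1+\beta\gamma+\beta x+\frac\gamma x=\frac{(\beta x+1)(x+\gamma)}{x}.$$
For $\beta\gamma\le1$, direct substitution gives
$$g(x)B(x)=1-\beta\gamma,\qquad A(h(x))=(1-\beta\gamma)g(x),\qquad\gamma h(x)-\frac{\beta}{h(x)}=g(x)\Big(\frac\gamma x-\beta x\Big).\tag{9}$$
The last identity is $\gamma(\beta x+1)^2-\beta(x+\gamma)^2=(1-\beta\gamma)(\gamma-\beta x^2)$, divided by $(\beta x+1)(x+\gamma)$.

**Lemma 2.** *Let $\zeta\in\mathcal S_2$ with $\lambda>0$, and let $1\le d<\Delta$. Then*
$$d\sum_{i=1}^dA(y_i)<B(\lambda y_1\cdots y_d)\qquad\text{for all }y_1,\dots,y_d>0.\tag{10}$$

*Proof.* Write $\hat x=\hat x_d$, $\hat y=h(\hat x)$ and $\hat g=g(\hat x)$, so that $\lambda\hat y^d=\hat x$. The function
$$\Psi(u)=\hat g\,B(\lambda e^{u_1+\dots+u_d})-\sum_iA(e^{u_i})$$
is convex on $\mathbb R^d$, being a constant plus a nonnegative combination of exponentials of linear forms. At $u_1=\dots=u_d=\log\hat y$, (9) gives
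$$\frac{\partial\Psi}{\partial u_i}=\hat g\Big(\beta\hat x-\frac\gamma{\hat x}\Big)+\gamma\hat y-\frac\beta{\hat y}=0,\qquad\Psi=(1-\beta\gamma)(1-d\hat g)>0.$$
So $\Psi>0$ everywhere. Since $d\hat g<1$ and $B>0$, (10) follows. ∎

Now take the weight of [LLY], $\rho(x)=\sqrt{x(\beta x+1)(x+\gamma)}$. Let $d=|s|<\Delta$ and $x\in K^k$. Condition (W3) is trivial for $d=0$, so let $d\ge1$.

Suppose that $\beta>0$ or $a=0$. Then $F:=F_s(x)$ equals $\lambda y_1\cdots y_d$, where the $y_i>0$ are the values $h(x_i)$, together with $a$ copies of $\beta$ and $b$ copies of $1/\gamma$. The function $A$ vanishes at these last $a+b$ values. By (9), Cauchy–Schwarz and (10),
$$\sum_{i=1}^k|\partial_iF_s(x)|\,\rho(x_i)=F\sum_{i=1}^d\sqrt{A(y_i)}\le F\sqrt{d\sum_{i=1}^d A(y_i)}<F\sqrt{B(F)}=\rho(F).$$

This proves (W3) when $\beta>0$. When $\beta=0$, we have $0\in K$ and $\rho(0)=0$, so we add a small positive constant to $\rho$. The strict inequalities for $a=0$ survive by compactness. For $a>0$ we have $F_s\equiv0$, and (W3) reads $0<\rho(0)$.

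With Proposition 1, this proves (a), (b) and the FPTAS under either hypothesis of the theorem.

## 4. The second algorithm

It remains to check that Barvinok's algorithm also applies near the four regions. We use his interpolation lemma in the following form.

> **Interpolation** [B, §2.2]. Fix an open set $\Omega\subseteq\mathbb C$ containing $[0,1]$. Let $P$ be a polynomial of degree at most $N$, where $N\ge2$, with no zero in $\Omega$. Then $P(1)$ can be computed with relative error $\varepsilon$, in $\mathrm{poly}(N,1/\varepsilon)$ operations, from $P(0)$ and the first $m=O(\log(N/\varepsilon))$ Taylor coefficients of $\log(P/P(0))$ at $0$.

**A zero-free segment.** Start at $\zeta_0\in\mathcal S_1\cup\dots\cup\mathcal S_4$ and move $\beta$ along the real line to $1/\gamma$, keeping $\gamma$ and $\lambda$ fixed. Every point of this segment has a weight. This is clear if $\lambda=0$. Otherwise §3 constructed the weight from (8) or (10) alone, and each of these persists:

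- Inequality (8) persists because $K$ shrinks and $g$ decreases pointwise. Indeed, $(1-\beta\gamma)/(\beta x+1)$ is monotone in $\beta$ and vanishes at $1/\gamma$.
- Inequality (10) persists because it is affine in $\beta$ and holds at $\beta=1/\gamma$, where $A\le0<B$.

By Proposition 1, all the $Z_G$ are zero-free on a common open neighbourhood of this compact segment. So for $\zeta$ close enough to $\zeta_0$, the polynomial
$$P(z)=Z_G\big((1-z)/\gamma+z\beta,\ \gamma,\ \lambda\big)$$
has no zero in a neighbourhood of $[0,1]$ that is independent of $G$. Moreover $P(1)=Z_G(\zeta)$.

**The coefficients.** These are computed by the method of Patel and Regts [PaR], which is brief in this case. Write the spins $+,-$ as $1,0$. An edge $uv$ then has weight $\gamma^{1-\omega_u-\omega_v}\big(1+z(\beta\gamma-1)\omega_u\omega_v\big)$. Expanding the product over edges gives $P(0)=\gamma^{|E|}\prod_v(1+\lambda\gamma^{-\deg v})$ and $P/P(0)=P_E$, where for $X\subseteq E$
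$$P_X(z)=\sum_{Y\subseteq X}\big((\beta\gamma-1)z\big)^{|Y|}\prod_{v\text{ incident to }Y}\frac{\lambda}{\lambda+\gamma^{\deg_Gv}}.$$

By inclusion–exclusion, $\log P_E=\sum_{X\subseteq E}T_X$, where $T_X=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\log P_Y$. If each edge is given its own variable, $T_X$ collects the monomials of $\log P_E$ that involve exactly the edges of $X$. Hence $T_X=O(z^{|X|})$. Also $T_X=0$ when $X$ is disconnected, because $P_X$ then factorizes over the components.

The first $m$ coefficients therefore involve only connected edge sets of size $j\le m$. There are at most $|V|\Delta^{2j}$ of size $j$, since each is traced by a walk of length $2j$. The total cost is $|V|\,2^{O(m)}=\mathrm{poly}(|V|,1/\varepsilon)$. This completes the proof of the theorem. ∎
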